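# Gradient Flow Globally Recovers Two-Layer Tanh Networks from a Sample Size Independent of the Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overparameterized neural networks can recover a target function from far fewer samples than they have parameters. We prove a global guarantee of this kind for the standard two-layer tanh network. The target is any network with $k$ pairwise non-parallel neurons, with arbitrary signs and angles. A wide network is trained on $n$ Gaussian samples by unregularized gradient flow on both layers, starting from zero output weights and small i.i.d. Student-$t$ hidden weights. With high probability, exactly $k$ neurons leave the vicinity of the origin, each approaches one target neuron, and the flow converges to a global minimizer. The test error of the limit tends to zero as the width grows while $n$ stays fixed. The sample size is polynomial in the input dimension $d$. The width and time needed for accuracy $\varepsilon$ are polynomial in $d$ and $1/\varepsilon$. The exponents depend on $k$, on the size and separation of the target neurons, and on the confidence level. The proof shows that the small neurons jointly remove the low-degree Hermite components of the target, after which the target neurons are nearly orthogonal and are learned independently.

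**Keywords:** recovery under overparameterization; training dynamics; heavy-tailed initialization; structural invariant manifold

**AMS Subject Classification:** 68T07, 37N40, 34D10, 60G70

## 1. Introduction

When a network with $M$ parameters is trained on $n\ll M$ samples, the data do not determine the function it will represent. Experiments nevertheless show that training from a small initialization often returns the very function that generated the data [2, 3, 5]. Zhao, Luo and Zhang [1] call this the *recovery puzzle*. They introduce structural invariant manifolds (SIMs) as a tool for it and classify them for generic two-layer networks. They leave open whether a generic initialization reliably reaches the target when $n<M$.

Several lines of work address parts of this question. For analytic activations, recovery under overparameterization is known in a linearized sense [2] and near the target set [4]. Global analyses exist for quadratic models [6], for targets with one or two ReLU neurons [7, 8], and for orthogonal target neurons [9, 10]. The closest of these is by Ren, Nichani, Wu and Lee [10]. They treat orthonormal targets with positive weights and even activations of information exponent above two, using online SGD with a number of samples that grows with the accuracy. Non-orthogonal targets have been handled by changing the algorithm, through a tensor initialization [11] or a designed objective [12]. Zhou and Ge [13] recover separated ReLU targets from the population loss, using an intermediate convex program and a weight decay schedule. Mean-field theory [14] shows that limits of training minimize the loss, but does not say which interpolant of a finite sample is selected.

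Two obstacles stand between these results and the recovery puzzle. General target neurons are strongly correlated, so they cannot be learned one at a time. Also, a wide network has many spare neurons, which can interpolate the sample incorrectly. We show that one random initialization, chosen without knowledge of the target weights, removes both obstacles:

**The many small neurons fit the low-degree part of the target, and the few largest neurons recover the rest, one target neuron each.**

If the hidden weights have tail index $2q-2$, the small neurons act together as a free polynomial of degree below $q$. Modulo such polynomials, two tanh neurons at angle $\vartheta$ have correlation at most $|\cos\vartheta|^q$, while each target neuron keeps a norm of at least $e^{-O(\sqrt q)}$. For large $q$ the interactions are therefore negligible. Each target neuron starts a race among the student neurons, and the winner cancels the signal before the runner-up has grown.

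Some ingredients have precedents. The race between neurons and the cancellation of learned components appear for orthogonal targets in Refs. [15, 10]. High-order Hermite coefficients are used to separate neurons in tensor algorithms [16]. Low-order components are removed by preprocessing in Refs. [17, 13], and learning by increasing degree is studied in Ref. [18]. Heavy-tailed and unevenly scaled initializations are studied in Refs. [19, 20, 21]. To our knowledge, it has not been shown before that plain gradient flow performs this removal by itself and thereby recovers general targets.

The main results are as follows.

- **Global Recovery in Polynomial Time (Theorem 3.1):** Gradient flow recovers every separated target, in parameters and in function. The sample size depends on neither the width nor the accuracy.
- **Recovery at Convergence (Theorem 3.2):** For a sufficiently small initialization, the flow converges to a global minimizer and recovery persists for all later times.
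- **Deflation by Small Neurons (Proposition 3.6):** The low-degree part of the residual vanishes almost immediately and stays negligible while the target is learned.

## 2. Preliminary

### 2.1. Problem setting

We study the two-layer network
$$F(\theta)(x)=\sum_{i=1}^m a_i\,\sigma(w_i^\top x),\qquad \sigma=\tanh,\quad x\in\mathbb R^d,\quad d\ge2 .$$
It has neurons $\theta_i=(a_i,w_i)$ and $M=m(d+1)$ parameters. We write $\sigma_w(x)=\sigma(w^\top x)$, $\rho=\|w\|$ and $u=w/\rho$. Indices and stars on $w$ carry over to $\rho$ and $u$.

**Definition 2.1 (separated target).** The class $\mathcal T(k,B,\Delta)$ consists of the functions $f^*=\sum_{j=1}^k a_j^*\sigma_{w_j^*}$ with
$$B^{-1}\le |a_j^*|,\ \rho_j^*\le B,\qquad |u_j^*\cdot u_l^*|\le 1-\Delta\quad(j\ne l).$$

Every network with nonzero, pairwise non-parallel neurons lies in such a class. The number $k$ may exceed $d$.

**Definition 2.2 (Student-$t$ initialization).** Let $q$ be odd, $\beta=2q-2$ and $\varepsilon>0$. Set
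$$a_i(0)=0,\qquad w_i(0)=\alpha\,\xi_i,\qquad \alpha=\varepsilon\,m^{-1/\beta}.$$
The $\xi_i$ are i.i.d. multivariate Student-$t$ vectors with $\beta$ degrees of freedom. That is, $\xi_i=S_iG_i$ with independent $G_i\sim N(0,I_d)$ and $\beta/S_i^2\sim\chi^2_\beta$.

The inputs $x_1,\dots,x_n$ are i.i.d. $N(0,I_d)$ and independent of the initialization. For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to Gaussian $L^2$, and $\langle f,g\rangle_n=\frac1n\sum_l f(x_l)g(x_l)$. The residual is $r=f^*-F(\theta)$ and the loss is $L=\frac12\|r\|_n^2$. The gradient flow $\dot\theta=-\nabla L$ reads
$$\dot a_i=J(w_i),\qquad \dot w_i=a_i\nabla J(w_i),\qquad J(w):=\langle r,\sigma_w\rangle_n. \tag{2.1}$$
Since $\dot L=-\|\dot\theta\|^2$ and $F(\theta(0))=0$, the flow exists for all time, and
$$\|r\|_n\le kB,\qquad \int_0^\infty\|\dot\theta\|^2dt\le k^2B^2,\qquad \|\theta(t)-\theta(s)\|\le kB\sqrt{|t-s|}. \tag{2.2}$$

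### 2.2. Deflated neurons

Let $\mathcal P_s$ be the space of odd polynomials of degree at most $s$. For a polynomial $\phi$, let $|\phi|$ be the Euclidean norm of its coefficients. Let $\Pi$ be the $\langle\cdot,\cdot\rangle_n$-orthogonal projection onto the sample values of $\mathcal P_{q-2}$, and put $\Pi^\perp=I-\Pi$.

The *deflated neuron* $\Phi(w)$ is the $L^2$-projection of $\sigma_w$ onto the orthogonal complement of $\mathcal P_{q-2}$. Its empirical version is $\Phi_n(w)=\Pi^\perp\sigma_w$. The associated kernels are
$$\mathcal K(w,w')=\langle\Phi(w),\Phi(w')\rangle,\qquad \mathcal K_n(w,w')=\langle\Phi_n(w),\Phi_n(w')\rangle_n .$$

For odd $s$ put $H_s(u)(x)=(-1)^{(s-1)/2}\mathrm{He}_s(u^\top x)/\sqrt{s!}$, where $\mathrm{He}_s$ is the probabilists' Hermite polynomial. Then
$$\Phi(w)=\sum_s h_s(\rho)H_s(u),\qquad \langle H_s(u),H_{s'}(u')\rangle=\delta_{ss'}(u\cdot u')^s. \tag{2.3}$$
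Sums over $s$ always run over odd $s\ge q$. We define
$$\nu(\rho)=\|\Phi(w)\|,\qquad \psi_s=\frac{h_s}{\nu},\qquad \lambda_s=\frac{\rho h_s'}{h_s},\qquad \Lambda=\frac{\rho\nu'}{\nu}=\sum_s\lambda_s\psi_s^2 .$$

Let $\sigma_{<q}$ be the Taylor polynomial of $\sigma$ of degree $q-2$, and let $\tilde\sigma=\sigma-\sigma_{<q}$. All odd Taylor coefficients of $\tanh$ are nonzero, and all its derivatives are bounded. Hence
$$\tilde\sigma(z)=z^q\,\mathfrak r_0(z),\qquad \tilde\sigma'(z)=z^{q-1}\,\mathfrak r_1(z), \tag{2.4}$$
where $\mathfrak r_0,\mathfrak r_1$ are bounded and have bounded derivatives. Note that $\Phi_n(w)=\Pi^\perp\tilde\sigma_w$.

### 2.3. Orders of magnitude

Put $R=2B$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $(k,B,\Delta)$. Constants $c_q,C_q$ may also depend on $q$. As an exception, $d^{O(1)}$ denotes a quantity bounded by $d^{C_q}$; since $d\ge2$, this includes every $C_q$. The letter $\eta$ denotes a quantity bounded by $e^{-cq}$, where $c$ may change between occurrences. Thus $e^{O(\sqrt q)}\eta$ is again an $\eta$.

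Parameters are chosen in the following order. First $q$ is taken large. Then $\omega=d^{-K_1}$ is chosen with $K_1$ large. Last comes the exponent $K$ of Theorem 3.1. We require
$$d^{O(1)}\sqrt\omega\le e^{-q},\qquad \varepsilon\le\omega^4 \tag{2.5}$$
for each of the finitely many bounds $d^{O(1)}$ that occur. None of these bounds depends on $K_1$ or $K$.

## 3. Global Recovery and Its Framework

This section states the two recovery theorems. It then records the properties of the sample and of the initialization that the proofs use, and shows that the small neurons remove the low-degree residual.

### 3.1. Recovery theorems

**Theorem 3.1 (global recovery in polynomial time).** *Fix $k\ge1$, $B\ge1$ and $\Delta,\delta\in(0,1)$. For every sufficiently large odd $q$ there are constants $K$ and $C_*$, depending only on $(k,B,\Delta,q)$, with the following property. Let $d\ge2$, $f^*\in\mathcal T(k,B,\Delta)$, and*
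$$n\ge d^K,\qquad \varepsilon\le d^{-K},\qquad m\ge\varepsilon^{-K},\qquad T=C_*\varepsilon^{1-q}.$$
*With probability at least $1-\delta$ there are distinct indices $i_1,\dots,i_k$ such that:*

1. *$\min_\pm\|\theta_{i_j}(T)\pm\theta_j^*\|\le\varepsilon$ for every $j$;*
2. *every other neuron satisfies $\|\theta_i(t)\|\le\sqrt\varepsilon$ for all $t\le T$;*
3. *$\|F(\theta(T))-f^*\|\le\varepsilon$.*

**Theorem 3.2 (recovery at convergence).** *In the setting of Theorem 3.1, fix $d$, $n\ge d^K$ and $f^*$. There is $\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and $m\ge\varepsilon^{-K}$, the following holds with probability at least $1-\delta$. The flow converges to a point $\theta_\infty$ with $L(\theta_\infty)=0$. The three bounds of Theorem 3.1 hold at every time $t\ge T$, and at $\theta_\infty$.*

Taking $\varepsilon=m^{-1/K}$ gives an answer to the recovery puzzle.

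**Corollary 3.3 (recovery from a fixed sample size).** *Fix $n\ge d^K$, and initialize with $w_i(0)=m^{-1/\beta-1/K}\xi_i$. For all sufficiently large $m$, with probability at least $1-\delta$,*
$$\|F(\theta_\infty)-f^*\|\le m^{-1/K}.$$
*In particular, the error and the ratio $n/M$ tend to zero together.*

### 3.2. The sample and the initialization

The next two lemmas are proved in Appendix A. Their hypotheses are those of Theorem 3.1.

**Lemma 3.4 (good sample).** *With probability at least $1-1/q$:*

1. *$\|(1+\|x\|)^q\|_n\le d^{O(1)}$, and $\frac12\|\phi\|\le\|\phi\|_n\le2\|\phi\|$ for all $\phi\in\mathcal P_{q-2}$.*
2. *For $0<\rho,\rho'\le R$ and $\iota,\iota'\in\{0,1\}$,*
$$\big\|\nabla_w^\iota\nabla_{w'}^{\iota'}(\mathcal K_n-\mathcal K)(w,w')\big\|\le\omega\,\rho^{q-\iota}\rho'^{\,q-\iota'}.$$

Write $J(w)=\langle\Pi r,\sigma_w\rangle_n+\langle\Pi^\perp r,\tilde\sigma_w\rangle_n$. Part 1 and (2.4) give
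$$\begin{aligned}|J(w)|+\rho\|\nabla J(w)\|&\le4\|\Pi r\|_n\,\rho+d^{O(1)}\rho^q,\\ \|\dot\theta_i\|&\le\big(4\|\Pi r\|_n+d^{O(1)}\|\theta_i\|^{q-1}\big)\|\theta_i\|.\end{aligned} \tag{3.1}$$
They also control the test error:
$$\|F(\theta)-f^*\|\le2\|r\|_n+d^{O(1)}\Big(\sum_{j\le k}\|\theta_j-\theta_j^*\|+\sum_{i>k}|a_i|\rho_i^q\Big). \tag{3.2}$$
To see this, let $\phi=\sum_{i>k}a_i\sigma_{<q}(w_i^\top x)\in\mathcal P_{q-2}$. The function $F(\theta)-f^*-\phi$ is bounded by $C_q(1+\|x\|)^q$ times the bracket in (3.2). Now apply $\|\phi\|\le2\|\phi\|_n$.

Let $P$ be the orthogonal projection onto the span of the $u_j^*$, and let $P^\perp=I-P$. Since $\|u_j^*\pm u_l^*\|^2\le4-2\Delta$, every vector $v$ satisfies
$$\min\{|v\cdot u_j^*|,\ |v\cdot u_l^*|\}\le(1-\Delta/4)\|Pv\|\qquad(j\ne l). \tag{3.3}$$
Put $\zeta_i=w_i(0)/\varepsilon$ and $Z_j=\max_i|\zeta_i\cdot u_j^*|$. Let $i_j$ be an index attaining this maximum.

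**Lemma 3.5 (good initialization).** *There is a constant $Z>0$, depending only on $q$, such that with probability at least $1-C/q$:*

1. *$Z_j\ge Z$ for all $j$, and $\max_i\|P\zeta_i\|\le(1+q^{-1/2})Z$.*
2. *$|\zeta_i\cdot u_j^*|^{q-1}\le(1-1/q)Z_j^{q-1}$ for all $j$ and all $i\ne i_j$.*
3. *$\sum_i\|\zeta_i\|^{2q}\le d^{O(1)}$.*
4. *For some $R_0\le d^{O(1)}$ and all $\phi\in\mathcal P_{q-2}$, we have $\sum_{i:\|\xi_i\|\le R_0}\phi(\xi_i)^2\ge d^{-O(1)}m|\phi|^2$.*

By part 1 and (3.3), the indices $i_j$ are distinct. From now on we assume that the conclusions of both lemmas hold.

### 3.3. Small neurons remove the low-degree residual

**Proposition 3.6 (deflation).** *There is $t_0\le\varepsilon^{3q}$ such that $\|\Pi r(t)\|_n\le\varepsilon^{3q}$ for $t_0\le t\le\varepsilon^{-q}$. In particular,*
$$\int_0^{\varepsilon^{-q}}\|\Pi r\|_n\,dt\le2\varepsilon^{2q}.$$

*Proof.* We first prove an integrated bound. Fix $t\le\varepsilon^{-q}$ and consider the polynomial
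$$\phi(\xi)=\langle r,\sigma_{<q}(\alpha\,\xi^\top x)\rangle_n .$$
Up to factors of modulus at least $c_q\alpha^{q-2}$, its coefficients are the inner products of $r$ with the monomials that span $\mathcal P_{q-2}$. On $\mathcal P_{q-2}$ the norms $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_n$ agree up to factors $d^{O(1)}$. Therefore
$$|\phi|\ge d^{-O(1)}\alpha^{q-2}\|\Pi r\|_n .$$

Write $w_i(t)=\alpha\xi_i(t)$. On the ball of radius $R_0+1$, both $\phi$ and its gradient are bounded by $d^{O(1)}|\phi|$. Let $\mathcal I$ be the set of $i$ with $\|\xi_i\|\le R_0$ and $\|\xi_i(t)-\xi_i\|\le d^{-C_q}$, where $C_q$ is large. By (2.2), the second condition excludes at most $d^{O(1)}\varepsilon^{-q}\alpha^{-2}$ indices. For large $K$, this is smaller than $m$ by any prescribed power of $d$. Lemma 3.5(4) then gives
$$\sum_{i\in\mathcal I}\phi(\xi_i(t))^2\ge d^{-O(1)}m|\phi|^2 .$$
For $i\in\mathcal I$, (2.4) gives $|J(w_i)-\phi(\xi_i(t))|\le d^{O(1)}\alpha^q$. Hence
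$$\|\dot\theta\|^2\ge\sum_{i\in\mathcal I}J(w_i)^2\ge d^{-O(1)}m\alpha^{2q-4}\|\Pi r\|_n^2-d^{O(1)}m\alpha^{2q}.$$
We have $m\alpha^{2q-4}=\varepsilon^\beta\alpha^{-2}$ and $\alpha\le\varepsilon^{K/\beta}$. Integrating and using (2.2), we obtain for large $K$
$$\int_0^{\varepsilon^{-q}}\|\Pi r\|_n^2\,dt\le d^{O(1)}\big(\alpha^2\varepsilon^{-\beta}+\alpha^4\varepsilon^{-q}\big)\le\alpha .$$

We now pass to a pointwise bound. By Lemma 3.5(3) and (2.2), $\sum_i\|\theta_i(t)\|^{2q}\le d^{O(1)}\varepsilon^{-q^2}$. Thus
$$\Big\|\frac{d}{dt}\Pi^\perp r\Big\|_n\le d^{O(1)}\sum_i\|\theta_i\|^q\|\dot\theta_i\|\le d^{O(1)}\varepsilon^{-q^2/2}\|\dot\theta\|.$$
The sum $\|\Pi r\|_n^2+\|\Pi^\perp r\|_n^2$ is nonincreasing. So for $s\le t$,
$$\|\Pi r(t)\|_n^2\le\|\Pi r(s)\|_n^2+d^{O(1)}\varepsilon^{-q^2/2}\sqrt{t-s}.$$
Take $t_0=\sqrt\alpha$ and average over $s\in[t-t_0,t]$. This gives
$$\|\Pi r(t)\|_n^2\le\sqrt\alpha+d^{O(1)}\varepsilon^{-q^2/2}\alpha^{1/4},$$
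which is at most $\varepsilon^{6q}$ for large $K$. ∎

## 4. Geometry of Deflated Neurons

Proposition 3.6 reduces the dynamics to those of the deflated neurons. This section shows that deflated neurons in separated directions have exponentially small interactions (Lemma 4.2). It also shows that a single deflated neuron has a basin of attraction with subexponential constants (Lemma 4.3). Both facts rest on the following estimates, which are proved in Appendix A.

**Lemma 4.1 (Hermite profile of tanh).** *Put $y_s=\sqrt s-\sqrt q$.*

1. *For $0<\rho\le R$ we have $h_s>0$ and*
$$c\sqrt s\le\lambda_s\le s,\qquad \psi_q\ge cq^{-1/4},\qquad \sum_s s^2\psi_s^2\le q^3,\qquad c_q\rho^q\le\nu\le1 .$$
*In particular, $c\sqrt q\le\Lambda\le q^{3/2}$.*
2. *For $R^{-1}\le\rho\le R$ we have $h_q\ge e^{-O(\sqrt q)}$, $\sum_s(1+y_s)^4\psi_s^2\le C$, $\sum_s(\psi_s')^2\ge c$, and*
$$|\lambda_s-\Lambda|\le C(1+y_s),\qquad |\psi_s'|\le C(1+y_s)\psi_s,\qquad |\psi_s''|\le C(1+y_s)^2\psi_s .$$
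3. *There is $\kappa=\kappa(q)>0$ such that $\Phi(w)=\kappa\rho^qH_q(u)+\Phi_1(w)$, where $\|\Phi_1\|+\rho\|\nabla\Phi_1\|\le C_q\rho^{q+2}$ for $\rho\le R$.*

**Lemma 4.2 (incoherence).** *Let $0<\rho,\rho'\le R$ and $|u\cdot u'|\le1-\Delta/2$. Then for $\iota,\iota'\in\{0,1\}$,*
$$\rho^\iota\rho'^{\,\iota'}\big\|\nabla_w^\iota\nabla_{w'}^{\iota'}\mathcal K(w,w')\big\|\le\eta\,\nu(\rho)\nu(\rho').$$

*Proof.* By (2.3), $\mathcal K=\sum_sh_s(\rho)h_s(\rho')(u\cdot u')^s$. The gradient of the $s$-th term in $w$ is
$$\frac{h_s(\rho)h_s(\rho')}{\rho}\Big[\lambda_s(\rho)(u\cdot u')^su+s(u\cdot u')^{s-1}\big(u'-(u\cdot u')u\big)\Big]. \tag{4.1}$$
Each scaled derivative thus costs a factor at most $Cs$ and one power of $u\cdot u'$. By Lemma 4.1(1), the sum is at most $Cq^3(1-\Delta/2)^{q-2}\nu(\rho)\nu(\rho')$. ∎

Now fix one target neuron $\theta^*=(a^*,w^*)$ with $a^*>0$. For a neuron $\theta=(a,w)$, let $\vartheta$ be the angle between $u$ and $u^*$, and put
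$$b=a\nu(\rho),\qquad b^*=a^*\nu(\rho^*),\qquad D=a^*\Phi(w^*)-a\Phi(w),\qquad \ell=\tfrac12\|D\|^2,$$
$$\mathbf p=\big(b/b^*-1,\ \rho-\rho^*,\ \sqrt q\,\vartheta\big).$$
By Lemma 4.1, $e^{-O(\sqrt q)}\le b^*\le B$.

**Lemma 4.3 (basin of one neuron).** *There is $p_0\in(0,1/R]$, independent of $q$, such that on the basin $\{\|\mathbf p\|\le p_0\}$,*
$$c\,b^*\|\mathbf p\|\le\|D\|\le C\,b^*\|\mathbf p\|,\qquad \|\nabla_\theta\ell\|\ge e^{-O(\sqrt q)}\|D\|.$$
*Moreover, $\theta$ is joined to $\theta^*$ inside the basin by a path of length at most $e^{O(\sqrt q)}\|D\|$.*

*Proof.* Let $u(\cdot)$ be a unit-speed great circle from $u^*$ through $u$. Define
$$\Xi(\mathbf p)=(1+p_1)\sum_s\psi_s(\rho^*+p_2)\,H_s\big(u(p_3/\sqrt q)\big),$$
so that $D=b^*(\Xi(0)-\Xi(\mathbf p))$.

By (2.3), $\langle H_s(u(\vartheta)),H_s(u(\vartheta'))\rangle=\cos^s(\vartheta-\vartheta')$. Hence the first and second derivatives of $H_s(u(\vartheta))$ have squared norms $s$ and $3s^2-2s$, and the first is orthogonal to $H_s(u(\vartheta))$. Since $\sqrt{s/q}\le1+y_s$, Lemma 4.1(2) bounds the first two derivatives of $\Xi$ by $C$.

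At $\mathbf p=0$ the three partial derivatives of $\Xi$ are mutually orthogonal. Their squared norms are $1$, $\sum_s(\psi_s')^2\ge c$ and $\sum_s\psi_s^2s/q\ge1$. For small $p_0$, Taylor's formula therefore gives the two-sided bound on $\|D\|$, together with
$$\langle\Xi(\mathbf p)-\Xi(0),\ \Xi'(\mathbf p)\mathbf p\rangle\ge\tfrac12\|\Xi(\mathbf p)-\Xi(0)\|^2 .$$

Consider the path of neurons with coordinates $t\mathbf p$, $0\le t\le1$. Since $\nu\ge e^{-O(\sqrt q)}$ and $\Lambda\le q^{3/2}$, its speed is at most $e^{O(\sqrt q)}\|\mathbf p\|\le e^{O(\sqrt q)}\|D\|$. The derivative of $\ell$ along it at $t=1$ is at least $\frac12\|D\|^2$. This proves the remaining claims. ∎

## 5. The Race Between Neurons

We prove Theorem 3.1 by a continuity argument with three steps.

1. The neuron best aligned with a target neuron escapes from the origin at a predictable time (Lemma 5.2).
2. It then grows and is captured by that target neuron (Lemma 5.3).
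3. All other neurons stay small (Lemma 5.4).

### 5.1. Setup and forces

Renumber the neurons so that $i_j=j$, and call neurons $1,\dots,k$ the *winners*. Because $\sigma$ is odd, replacing $\theta_j^*$ by $-\theta_j^*$ leaves $f^*$ unchanged. Likewise, replacing $\theta_j$ by $-\theta_j$ maps solutions to solutions. We may therefore assume that $a_j^*>0$ and $\zeta_j\cdot u_j^*=Z_j$. Put
$$\mu_j=\kappa a_j^*h_q(\rho_j^*),\qquad I_q=\int_0^\infty(1+qs^2)^{-q/2}ds,\qquad \tau_j=\frac{I_q}{\mu_j(\varepsilon Z_j)^{q-1}}.$$
Here $I_q\ge c/q$ and $\kappa e^{-O(\sqrt q)}\le\mu_j\le\kappa B$. Also $1\le(Z_j/Z)^{q-1}\le e^{O(\sqrt q)}$. We can thus choose $C_*$, independently of the target, so that
$$4\tau_j\le T\le e^{O(\sqrt q)}\tau_j\qquad\text{for all }j. \tag{5.1}$$
Note that $T\le\varepsilon^{-q}$. By (3.1), no neuron moves by more than $\varepsilon^2$ during $[0,t_0]$.

For $1\le j\le k$, let $t_j$ be the first time at which $\|\theta_j\|=\sqrt\varepsilon$. Winner $j$ is *active* for $t\ge t_j$. Every neuron that is not active is *dormant*. Let $\bar t\le T$ be the supremum of the times up to which the following hold:

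- **(H1)** For every $i>k$, $\ \|\theta_i(t)-\theta_i(0)\|\le\varepsilon Z$.
- **(H2)** For every active $j$,
$$a_j\ge\varepsilon,\quad \varepsilon\le\rho_j\le R,\quad b_j\le2b_j^*,\quad \|u_j-u_j^*\|\le q^{-1/2},\quad \|P^\perp u_j\|\le\sqrt\omega .$$

Lemmas 5.1–5.4 concern times $t<\bar t$. They improve each inequality strictly, including at the moment when a winner becomes active. By continuity, it will follow that $\bar t=T$.

Write $\mathbf 1_j=\mathbf 1_{t\ge t_j}$, and put
$$D_j=a_j^*\Phi(w_j^*)-\mathbf 1_j\,a_j\Phi(w_j),\qquad \hat\mu_j=\mathbf 1_j\,\kappa a_jh_q(\rho_j)\in[0,2\kappa B].$$
Then $J(w)=\sum_j\langle D_j,\Phi(w)\rangle+e(w)$, where
$$\begin{aligned}e(w)={}&\sum_j\big[a_j^*(\mathcal K_n-\mathcal K)(w_j^*,w)-\mathbf 1_j\,a_j(\mathcal K_n-\mathcal K)(w_j,w)\big]\\&-\sum_{i\text{ dormant}}a_i\mathcal K_n(w_i,w)+\langle\Pi r,\sigma_w\rangle_n .\end{aligned} \tag{5.2}$$

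**Lemma 5.1 (forces).**

1. *We have $\sum_{i>k}\|\theta_i\|^{2q}\le d^{O(1)}\varepsilon^{2q}$ and $\sum_{i\text{ dormant}}|a_i|\rho_i^q\le d^{O(1)}\varepsilon^{(q+1)/2}$.*
2. *For $t\ge t_0$ and $\rho\le R$, we have $|e(w)|+\rho\|\nabla e(w)\|\le d^{O(1)}\omega\rho^q+4\varepsilon^{3q}\rho$.*
3. *Let $t\ge t_0$ and $\varepsilon Z/2\le Y\le\sqrt\varepsilon$. Suppose that $\|w\|\le d^{O(1)}Y$, $\|Pw\|\le2Y$, and $|w\cdot u_l^*|\le(1-\Delta/8)Y$ for all $l\ne j$. Then*
$$\begin{aligned}J(w)&=\mu_j(w\cdot u_j^*)^q-\hat\mu_j(w\cdot u_j)^q+O(\eta\mu_jY^q),\\ \nabla J(w)&=q\mu_j(w\cdot u_j^*)^{q-1}u_j^*-q\hat\mu_j(w\cdot u_j)^{q-1}u_j+O(\eta\mu_jY^{q-1}).\end{aligned}$$
*If $t<t_j$, then also $\|P^\perp\nabla J(w)\|\le\eta\sqrt\omega\,\mu_jY^{q-1}$.*

*Proof.* (1) Let $i>k$. Suppose first that $\|\theta_i(0)\|\le d^{-C_q}\varepsilon$ with $C_q$ large. Then (3.1), Proposition 3.6 and Gronwall's inequality give $\|\theta_i(t)\|\le2\|\theta_i(0)\|$ on $[0,T]$. Otherwise (H1) gives $\|\theta_i(t)\|\le d^{O(1)}\|\theta_i(0)\|$. The first bound now follows from Lemma 3.5(3). The second follows by Cauchy–Schwarz, because $\sum_ia_i^2\le CT$ by (2.2). A dormant winner contributes at most $\varepsilon^{(q+1)/2}$.

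(2) Estimate the three terms of (5.2) by Lemma 3.4(2), part 1 and Proposition 3.6, respectively. For active $j$ we use $a_j\rho_j^q\le C_qb_j$.

(3) By Lemma 4.1(3) and part 2,
$$J(w)=\sum_l\big[\mu_l(w\cdot u_l^*)^q-\hat\mu_l(w\cdot u_l)^q\big]$$
up to an error $d^{O(1)}\omega Y^q$. The same formula holds for the gradient, with error $d^{O(1)}\omega Y^{q-1}$. For active $l$, (H2) gives
$$|w\cdot(u_l-u_l^*)|\le\|Pw\|\,\|u_l-u_l^*\|+\sqrt\omega\,\|w\|. \tag{5.3}$$
Hence $|w\cdot u_l|\le(1-\Delta/16)Y$ for active $l\ne j$. Since $\mu_l,\hat\mu_l\le e^{O(\sqrt q)}\mu_j$, the terms with $l\ne j$ are absorbed in the stated errors. The last claim follows from $P^\perp u_l^*=0$, $\|P^\perp u_l\|\le\sqrt\omega$ and (2.5). ∎

### 5.2. Escape, growth and capture

**Lemma 5.2 (escape of a winner).** *We have $\min\{t_j,\bar t\}\le(1+\eta)\tau_j$. If $t_j\le\bar t$, then at time $t_j$,*
$$\rho_j\ge\tfrac12\sqrt\varepsilon,\qquad \frac{a_j}{\rho_j}=\frac{1+O(\eta)}{\sqrt q},\qquad \|u_j-u_j^*\|\le\eta,\qquad \|P^\perp u_j\|\le\tfrac14\sqrt\omega .$$

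*Proof.* Drop the index $j$. Write $w=zu^*+v$ with $v\perp u^*$, and put $z_0=\varepsilon Z_j$. Lemma 3.5 gives $\|Pv(0)\|\le2q^{-1/4}z_0$ and $\|w(0)\|\le d^{O(1)}z_0$.

Consider times $t\ge t_0$, before $t_j$ and $\bar t$, for as long as
$$z\ge z_0/2,\qquad \|Pw\|\le(1+\Delta/8)z,\qquad \|w\|\le2z+2\|w(0)\|. \tag{5.4}$$
By (3.3), Lemma 5.1(3) applies with $Y=z$. It yields
$$\dot a=(1+O(\eta))\mu z^q,\qquad \dot z=(1+O(\eta))\,q\mu az^{q-1},$$
$$\|\dot v\|\le\eta\,q\mu|a|z^{q-1},\qquad \|P^\perp\dot w\|\le\eta\sqrt\omega\,q\mu|a|z^{q-1}.$$
Thus $a$ increases from $a(t_0)=O(\varepsilon^2)$, and we can use it as the time variable. From $d(z^2)/da=2qa(1+O(\eta))$ we obtain
$$z^2=(1+O(\eta))(z_0^2+qa^2). \tag{5.5}$$
Consequently $\int q\mu|a|z^{q-1}dt\le C\int q|a|(z_0^2+qa^2)^{-1/2}da\le Cz$. This gives
$$\|v(t)-v(t_0)\|\le\eta z,\qquad \|P^\perp(w(t)-w(t_0))\|\le\eta\sqrt\omega\,z. \tag{5.6}$$
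Equations (5.5) and (5.6) improve (5.4) strictly, so (5.4) persists. The elapsed time satisfies
$$t-t_0\le(1+\eta)\int_{-\varepsilon^2}^\infty\frac{da}{\mu(z_0^2+qa^2)^{q/2}}\le(1+\eta)\tau_j .$$
At time $t_j$ we have $\|\theta\|=\sqrt\varepsilon$, whereas $\|w(0)\|\le d^{O(1)}\varepsilon$. The remaining claims follow from (5.5), (5.6) and (2.5). ∎

**Lemma 5.3 (growth and capture).** *Every active winner satisfies (H2) strictly. Put $W=\varepsilon^{-(q+1)/2}$. For $t\ge t_j+W$, the neuron $\theta_j$ lies in the basin of $\theta_j^*$, and $\|\theta_j-\theta_j^*\|\le\eta$.*

*Proof.* Write $J=\langle D_j,\Phi\rangle+e_j$, and then drop the index $j$ except on $e_j$. By (H2), Lemma 4.2 and Lemma 5.1(2),
$$|e_j(w)|+\rho\|\nabla e_j(w)\|\le\eta\,\nu(\rho)\qquad\text{at }w=w_j. \tag{5.7}$$
With $\psi_s^*=\psi_s(\rho^*)$, define
$$\Gamma_0=\sum_s\psi_s\psi_s^*\cos^s\vartheta,\quad \Gamma_1=\sum_s\lambda_s\psi_s\psi_s^*\cos^s\vartheta,\quad \Gamma_2=\sum_ss\,\psi_s\psi_s^*\cos^{s-1}\vartheta .$$
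By (H2), $\cos^q\vartheta\ge1/2$. Lemma 4.1(1) then shows that each of these sums lies in $[q^{-1},q^{3/2}]$. Using (4.1), the flow (2.1) becomes
$$\dot a=\nu b^*\big[\Gamma_0-b/b^*+O(\eta)\big],\qquad \dot\rho=\frac{a\nu b^*}{\rho}\big[\Gamma_1-\Lambda b/b^*+O(\eta)\big], \tag{5.8}$$
$$\dot u=\frac{a\nu b^*}{\rho^2}\big[\Gamma_2(u^*-u\cos\vartheta)+O(\eta)\big]. \tag{5.9}$$

**Direction.** If $\sin\vartheta=1/q$, then (5.9) gives $\frac d{dt}\cos\vartheta>0$. By Lemma 5.2, it follows that $\sin\vartheta\le1/q$ at all active times.

By (4.1), the contribution of an index $l\ne j$ to the bracket in (5.9) is a combination of $u_l^*$, $u_l$ and $u$ with coefficients $O(\eta)$. The term $e$ contributes at most $d^{O(1)}\omega$. Hence
$$P^\perp\dot u=\frac{a\nu b^*}{\rho^2}\big[-\Gamma_2\cos\vartheta\;P^\perp u+O(\eta\sqrt\omega)\big].$$
So $\|P^\perp u\|$ cannot cross $\frac12\sqrt\omega$ from below.

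**Growth.** Fix a small constant $c_1>0$, independent of $q$. Let $t_j'$ be the first time at which $b=(1-c_1)b^*$. Consider $t_j\le t\le t_j'$, for as long as $q^{-3}\le a/\rho\le q^3$. Recall that $\rho\nu'/\nu\ge c\sqrt q$. There are three ranges of $\rho$.

- If $\rho\ge(1+q^{-1/4})\rho^*$, then $b/b^*\ge q^{-3}B^{-2}e^{cq^{1/4}}>1$. This range is therefore excluded.
- If $\rho\le(1-q^{-1/4})\rho^*$, then $b/b^*\le q^3B^2e^{-cq^{1/4}}$. Both brackets in (5.8) are at least $1/(2q)$.
- In the remaining range, Lemma 4.1(2) gives $\sum_s(\psi_s-\psi_s^*)^2\le Cq^{-1/2}$. Also $1-\cos^s\vartheta\le s/q^2$. Hence $\Gamma_0=1+O(q^{-1/4})$ and $\Gamma_1=\Lambda\Gamma_0+O(1)$. The two brackets are at least $c_1/2$ and $c_1\Lambda/2$, respectively.

Thus both brackets lie in $[1/(2q),q^2]$. It follows that $a$ and $\rho$ increase, and that $d(a^2)/d(\rho^2)\in[1/(2q^3),2q^3]$. With the initial value from Lemma 5.2, we get $q^{-2}\le a/\rho\le q^2$, so the assumed range of $a/\rho$ persists. In particular, (H2) holds strictly.

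Since $\dot a\ge c_q\varepsilon^{q/2}$ and $a\le q^2R$, the growth phase lasts at most $C_q\varepsilon^{-q/2}$. At time $t_j'$ we are in the third range, so $\|\mathbf p\|\le2c_1$.

**Capture.** In the basin we have $\dot\theta=-\nabla\ell+\mathrm{err}$, where $\mathrm{err}=(e_j,\,a\nabla e_j)$. By (5.7), $\|\mathrm{err}\|\le\eta$. Lemma 4.3 gives
$$\dot\ell\le-\tfrac12\|\nabla\ell\|^2+\tfrac12\|\mathrm{err}\|^2\le-e^{-O(\sqrt q)}\ell+\|\mathrm{err}\|^2. \tag{5.10}$$
Hence $\ell(t)\le\max\{\ell(t_j'),\eta\}$, and so $\|\mathbf p\|\le Cc_1$. We choose $c_1$ with $Cc_1<p_0$. The neuron then never leaves the basin, and (H2) holds strictly. After a further time $C_q$ we have $\ell\le\eta$, and Lemma 4.3 gives $\|\theta-\theta^*\|\le\eta$. ∎

**Lemma 5.4 (the other neurons stay dormant).** *For every $i>k$ we have $\|\theta_i(t)-\theta_i(0)\|\le\varepsilon Z/2$.*

*Proof.* Choose $j$ maximizing $|\zeta_i\cdot u_j^*|$. Put
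$$Y_0=\varepsilon Z_j(1-1/q)^{1/(q-1)},\qquad Y(t)=Y_0+\int_0^t\|\dot w_i\|\,dt'.$$
By Lemma 3.5, $|w_i\cdot u_j^*|\le Y$ and $\|Pw_i(0)\|\le(1+2q^{-1/2})Y_0$. Consider times for as long as $Y\le(1+\Delta/16)Y_0$. By (3.3), the hypotheses of Lemma 5.1(3) then hold for $w=w_i$.

For $t\ge t_j+W$, Lemma 5.3 and (5.3) give $|\hat\mu_j-\mu_j|\le\eta\mu_j$ and $|w_i\cdot(u_j-u_j^*)|\le\eta Y$. The two main terms in Lemma 5.1(3) therefore cancel up to the stated error. On $[0,t_0]$ we use (3.1) instead. Altogether,
$$|\dot a_i|\le\bar\mu(t)Y^q,\qquad \dot Y\le q\bar\mu(t)|a_i|Y^{q-1},$$
where
$$\bar\mu(t)=\mu_j(\mathbf 1_{t<t_j}+\eta)+C_q\mathbf 1_{t_j\le t\le t_j+W}+d^{O(1)}\varepsilon^{1-q}\mathbf 1_{t<t_0}.$$
By Lemma 5.2 and (5.1),
$$Y_0^{q-1}\int_0^{\bar t}\bar\mu\,dt\le\Big(1-\frac1q\Big)(1+\eta)I_q+C_q\varepsilon^{q-1}W+d^{O(1)}t_0\le\Big(1-\frac1{2q}\Big)I_q. \tag{5.11}$$

Let $(A,\bar Y)$ solve $\dot A=\bar\mu\bar Y^q$ and $\dot{\bar Y}=q\bar\mu A\bar Y^{q-1}$, starting from $(0,Y_0)$. The right-hand sides are nondecreasing in both variables, so $|a_i|\le A$ and $Y\le\bar Y$. The solution satisfies
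$$\bar Y^2=Y_0^2+qA^2,\qquad \int_0^{A/Y_0}(1+qs^2)^{-q/2}ds=Y_0^{q-1}\int_0^t\bar\mu\,dt'.$$
For large $q$,
$$\int_{q^{-3/4}}^\infty(1+qs^2)^{-q/2}ds\le e^{-c\sqrt q}<\frac{I_q}{2q}.$$
Hence (5.11) forces $A\le q^{-3/4}Y_0$ and $Y\le(1+q^{-1/2})Y_0$. The assumed bound on $Y$ therefore persists, and the lemma follows. ∎

### 5.3. Proof of Theorem 3.1

Take $q$ so large that Lemmas 3.4 and 3.5 together fail with probability at most $\delta/2$. Lemmas 5.2–5.4 show that $\bar t=T$ and that $t_j+W\le T/2$ for all $j$. Assertion 2 follows from (H1) and Lemma 3.5(3).

It remains to show that the sampling error $\omega$ does not limit the accuracy. On $[T/2,T]$ every winner lies in its basin. Join $\theta_l^*$ to $\theta_l$ by the path of Lemma 4.3.

For $l\ne j$, the term $\langle D_l,\Phi(w)\rangle$ is the increment of $-a'\mathcal K(w',w)$ along this path. For every $l$, the $l$-th sampling term in (5.2) is the increment of $-a'(\mathcal K_n-\mathcal K)(w',w)$. We bound these increments and their gradients at $w=w_j$ by Lemmas 4.2 and 3.4(2). The other two terms of (5.2) are bounded by Lemma 5.1(1) and Proposition 3.6. This gives
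$$\|\mathrm{err}_j\|\le(\eta+C_q\omega)\sum_l\|D_l\|+d^{O(1)}\varepsilon^{(q+1)/2}.$$
Summing (5.10) over $j$, we obtain
$$\frac d{dt}\sum_j\ell_j\le-e^{-O(\sqrt q)}\sum_j\ell_j+d^{O(1)}\varepsilon^{q+1}.$$
Hence $\sum_j\|\theta_j(T)-\theta_j^*\|\le d^{O(1)}\varepsilon^{(q+1)/2}$. With Lemma 5.1(1), the same bound holds for $\|\Pi^\perp r(T)\|_n$. Proposition 3.6 bounds $\|\Pi r(T)\|_n$. Therefore
$$\sum_j\|\theta_j(T)-\theta_j^*\|\le\varepsilon^3,\qquad \|r(T)\|_n\le\varepsilon^3. \tag{5.12}$$
This proves assertion 1, and (3.2) gives assertion 3. ∎

## 6. Convergence of the Flow

After time $T$, the small neurons slowly interpolate the remaining residual. We show that this cannot undo the recovery, by bounding the length of the rest of the trajectory. In this section, constants may also depend on $d$, $q$, $n$, $f^*$ and the sample, and $\varepsilon\to0$. We begin with a version of the neuron independence lemma of Ref. [2].

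**Lemma 6.1 (neuron independence modulo polynomials).** *No nontrivial linear combination of the $k(d+1)$ functions $\sigma(w_j^{*\top}x)$ and $x_l\,\sigma'(w_j^{*\top}x)$ is a polynomial.*

*Proof.* Suppose that $\sum_j[c_j\sigma(w_j^{*\top}x)+(v_j^\top x)\sigma'(w_j^{*\top}x)]$ is a polynomial. For a generic vector $e$, the numbers $|w_j^*\cdot e|$ are distinct and nonzero. Put $x=te$ and continue in $t$ to the complex plane. Among the $j$ with $(c_j,v_j\cdot e)\ne0$, take the one with the largest $|w_j^*\cdot e|$. Its term has a pole at $t=\mathrm i\pi/(2w_j^*\cdot e)$, and no other term has a pole there. This is impossible. Hence $c_j=0$ and $v_j\cdot e=0$ for all $j$ and all generic $e$. ∎

*Proof of Theorem 3.2.* We work on the event used in Section 5. Put
$$f_1=\sum_{j\le k}a_j\sigma_{w_j},\quad f_0=\sum_{i>k}a_i\sigma_{w_i},\quad A^2=\sum_{i>k}a_i^2,\quad E^2=\sum_{j\le k}\|\theta_j-\theta_j^*\|^2 .$$

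**Step 1: the output weights at time $T$.** On $[0,T]$ we have $\|f_0\|_n\le\|r\|_n+\|f^*\|_n+\|f_1\|_n\le C$. Lemma 5.1(1) gives $\|\Pi^\perp f_0\|_n\le C\varepsilon^qA$. Hence
$$\frac d{dt}\frac{A^2}2=\langle r,f_0\rangle_n\le C\|\Pi r\|_n+C\varepsilon^qA .$$
By Proposition 3.6, $\sup A^2\le C\varepsilon^{2q}+C\varepsilon\sup A$. So $A(T)\le C\varepsilon$.

**Step 2: identifiability.** Let $Q$ be the least odd integer with $\dim\mathcal P_Q\ge n$. For large $K$ we have $Q\ge q+2$. We may assume $q\ge3k$, and then
$$\dim\mathcal P_{Q-2}-\dim\mathcal P_{Q-4}\ge(Q-2)(d-1)\ge k(d+1).$$
For a finite-dimensional space $U$ of analytic functions, evaluation at the sample almost surely has rank $\min\{n,\dim U\}$. So evaluation maps $\mathcal P_Q$ onto $\mathbb R^n$. It is also injective on the direct sum of $\mathcal P_{Q-4}$ and the span in Lemma 6.1. For small $E$, it follows that
$$E\le C\,\mathrm{dist}_n(f_1-f^*,\ \mathcal P_{Q-4}).$$

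Put $\varsigma=\varepsilon^{9/10}$, and consider $t\ge T$ for as long as $\|\theta(t)-\theta(T)\|\le\varsigma$. Step 1, Lemma 5.1(1) and Minkowski's inequality give
$$\sum_{i>k}|a_i|\rho_i^s\le A\Big(\sum_{i>k}\rho_i^{2s}\Big)^{1/2}\le(2\varsigma)^{s+1}\qquad(s\ge q). \tag{6.1}$$
We have $f_1-f^*=-r-f_0$. Taylor expansion of $f_0$ and (6.1) with $s=Q-2$ then yield
$$E\le C\big(\|r\|_n+\varsigma^{Q-1}\big). \tag{6.2}$$

**Step 3: length until the residual is very small.** Let $V=\frac12(A^2+E^2)$, so that $V(T)\le C\varepsilon^2$. The function $f_0$ is linear in its output weights. Expanding $f_1$ to first order, we get
$$\dot V\le\langle r,f_0+f_1-f^*\rangle_n+C\|r\|_nE^2=-\|r\|_n^2+C\|r\|_nE^2 .$$
As long as $\|r\|_n\ge\varsigma^{2Q-3}$, (6.2) and (5.12) give $\dot V\le-\frac12\|r\|_n^2$. Hence $\int\|r\|_n^2dt\le C\varepsilon^2$ during this phase. Since $\|\dot\theta\|^2/\|r\|_n^2=-\frac d{dt}\log\|r\|_n$, the length of the trajectory in this phase satisfies
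$$\int\|\dot\theta\|\,dt\le\Big(\int\|r\|_n^2dt\Big)^{1/2}\Big(\int\frac{\|\dot\theta\|^2}{\|r\|_n^2}dt\Big)^{1/2}\le C\varepsilon\sqrt{\log(1/\varepsilon)}=o(\varsigma).$$

**Step 4: a Polyak–Łojasiewicz inequality.** Fix nonzero points $e_1,\dots,e_N$ and a number $s_0>0$ such that $\sum_l\phi(e_l')^2\ge c|\phi|^2$ for all $\phi\in\mathcal P_Q$, whenever $\|e_l'-e_l\|\le3s_0$ for all $l$. Put $\varrho=\varepsilon^{5/4}\ge\alpha$.

The Student-$t$ density decays like $\|\xi\|^{-\beta-d}$. So the number of $i$ with $\|w_i(0)/\varrho-e_l\|\le s_0$ is binomial with mean at least $c(\varepsilon/\varrho)^\beta=c\,\varepsilon^{-\beta/4}$. With probability tending to one, each of these $N$ counts is at least half its mean.

By (3.1) and Proposition 3.6, these neurons move by $o(\varrho)$ during $[0,T]$. After time $T$, at most $\varsigma^2/(s_0\varrho)^2=C\varepsilon^{-7/10}$ of them are displaced by more than $s_0\varrho$. Hence, at each time considered, every ball with center $\varrho e_l$ and radius $3s_0\varrho$ contains a hidden weight.

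Expand $J$ to degree $Q$ at these $N$ weights. Since $\mathcal P_Q$ evaluates onto $\mathbb R^n$, the argument of Proposition 3.6 gives
$$\|\dot\theta\|^2\ge\big(c\varrho^{2Q}-C\varrho^{2Q+4}\big)\|r\|_n^2\ge c\varrho^{2Q}\|r\|_n^2 .$$
Thus $\|r\|_n$ decays exponentially, and $-\frac d{dt}\|r\|_n\ge c\varrho^Q\|\dot\theta\|$. The length of the trajectory after the phase of Step 3 is at most
$$C\varsigma^{2Q-3}\varrho^{-Q}=C\varepsilon^{(11Q-54)/20}=o(\varsigma).$$

**Conclusion.** By Steps 3 and 4, the bound $\|\theta(t)-\theta(T)\|\le\varsigma$ is never reached. The trajectory has finite length and converges to a point with $L=0$. Estimates (6.1), (6.2), (5.12) and (3.2) give the three bounds for all $t\ge T$.

The threshold for $\varepsilon$ in this argument depends on the sample and is almost surely positive. We choose $\varepsilon_0$ so that this threshold and the event of Step 4 together cost probability at most $\delta/2$. ∎

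## 7. Discussion

### 7.1. Relation to structural invariant manifolds

The subspace $\{\theta_i=0\text{ for all }i\notin\{i_1,\dots,i_k\}\}$ is one of the symmetry-induced SIMs of Ref. [1]. Its dimension $k(d+1)$ is the number of parameters of the target. Our theorems show that a random trajectory follows such a SIM all the way to the target, in the sense that every neuron outside it stays small. This supports the role proposed for SIMs in Ref. [1].

However, the limiting dynamics are not the gradient flow on the SIM. The small neurons are negligible one by one, but together they supply a free polynomial. That polynomial is what decouples the target neurons.

### 7.2. Scope and open problems

**Sample size.** The exponent $K$ is large and we have not optimized it. Our bound is far from the optimistic sample size $k(d+1)$ of Refs. [2, 3]. The statistical query lower bounds of Ref. [22] suggest that some growth of the exponent with $k$ is unavoidable for efficient gradient methods. The threshold $\varepsilon_0$ in Theorem 3.2 is not quantitative.

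**Initialization.** The heavy tail is used twice. It lets the small neurons fit all degrees below $q$ while their contribution in higher degrees stays negligible. It also gives the gap between winner and runner-up in Lemma 3.5(2). For Gaussian weights this gap closes as $m\to\infty$, and our proof does not apply. The condition $a_i(0)=0$ is not rigid: by continuous dependence on initial data, the conclusions of Theorem 3.1 persist on an open neighborhood of each good initial point.

**Model.** We treat noiseless labels, continuous time, and the bias-free two-layer network of Ref. [1]. Targets with parallel neurons, other activations and deeper networks remain open.

## 8. Conclusions

We have proved that gradient flow on a wide two-layer tanh network, started from a small Student-$t$ initialization, recovers every target with pairwise non-parallel neurons. The number of samples depends on neither the width nor the accuracy. This gives a global answer to the recovery puzzle for this model and initialization. In the proof, overparameterization is what makes recovery possible: the spare neurons remove the correlations between the target neurons, and then stay too small to overfit.

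## Appendix A. Proofs

### A.1. Proof of Lemma 3.4

The first bound in part 1 follows from Markov's inequality. For the rest we use the following maximal inequality (Ref. [25], Example 19.7 and Corollary 19.35). Suppose that a class of functions is indexed by a subset of $\mathbb R^N$ of diameter at most $C$. Suppose also that its members are bounded by $H(x)$ and are $H(x)$-Lipschitz in the index. Then the expected uniform deviation between empirical and true means is at most $C\|H\|\sqrt{N/n}$.

By (2.4), for a unit vector $v$,
$$\rho^{-q}\tilde\sigma_w=(u^\top x)^q\,\mathfrak r_0(\rho u^\top x),\qquad \rho^{1-q}\partial_v\tilde\sigma_w=(v^\top x)(u^\top x)^{q-1}\,\mathfrak r_1(\rho u^\top x).$$
These functions are bounded by $C_q(1+\|x\|)^{q+1}$, and they are Lipschitz in $(\rho,u,v)$ with the same constant. The orthonormal Hermite basis of $\mathcal P_{q-2}$ has $d^{O(1)}$ elements, which obey the same bound.

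Apply the maximal inequality to products of two such functions, and then use Markov's inequality. With probability at least $1-1/(2q)$, all their empirical inner products are within $d^{O(1)}n^{-1/2}$ of the true ones.

In particular, the empirical Gram matrix $\mathbf A_n$ of the basis is close to the identity, which proves part 1. Each normalized directional derivative of $\mathcal K_n$ has the form
$$\langle g,g'\rangle_n-\mathbf b_n(g)^\top\mathbf A_n^{-1}\mathbf b_n(g').$$
Here $g,g'$ are among the functions displayed above, and $\mathbf b_n(g)$ lists the empirical inner products of $g$ with the basis. The same formula with true inner products gives the corresponding derivative of $\mathcal K$. The difference is at most $d^{O(1)}n^{-1/2}\le\omega$ for large $K$. ∎

### A.2. Proof of Lemma 3.5

We have $s^\beta\,\mathbb P(S>s)\to c_\beta>0$ as $s\to\infty$, and this product is bounded. Let $N_l$ be the norm of a standard Gaussian vector in $\mathbb R^l$. By dominated convergence,
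$$m\,\mathbb P\big(m^{-1/\beta}SN_l>z\big)\longrightarrow c_\beta\,z^{-\beta}\,\mathbb EN_l^\beta\qquad(m\to\infty).$$
The variable $|\zeta_i\cdot u_j^*|$ has this form with $l=1$, and $\|P\zeta_i\|$ has it with some $l\le k$. Their laws do not involve $d$. So the limits below apply as soon as $m\ge C_q$.

(1) Define $Z$ by $c_\beta Z^{-\beta}\mathbb EN_1^\beta=\log q$. Then $\mathbb P(Z_j<Z)\to1/q$. Since $\mathbb EN_l^\beta\le Cq^k\,\mathbb EN_1^\beta$, the limiting probability that some $\|P\zeta_i\|$ exceeds $(1+q^{-1/2})Z$ is at most
$$Cq^k(\log q)(1+q^{-1/2})^{-\beta}\le1/q .$$

(2) The points $|\zeta_i\cdot u_j^*|^{-\beta}$ converge to a homogeneous Poisson process on $(0,\infty)$ (Ref. [24], Proposition 3.21). The ratio of its first two points is uniform on $(0,1)$. As $\beta=2(q-1)$, the failure probability for each $j$ tends to $1-(1-1/q)^2\le2/q$.

(3) Choose $C_q$ so that $\max_iS_i\le C_qm^{1/\beta}$ with probability at least $1-1/q$. Since $2q>\beta$,
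$$m^{1-2q/\beta}\,\mathbb E\big[S^{2q};\,S\le C_qm^{1/\beta}\big]\le C_q' .$$
Also $\mathbb E\|G\|^{2q}\le d^{O(1)}$. The claim follows from Markov's inequality.

(4) The norms $|\cdot|$ and $\|\cdot\|$ are equivalent on $\mathcal P_{q-2}$ up to $d^{O(1)}$. Hence $\mathbb E[\phi(\xi)^2;\,1\le S\le2]\ge d^{-O(1)}|\phi|^2$. The part of this expectation with $\|\xi\|>R_0$ is at most $d^{O(1)}|\phi|^2/R_0$. For a suitable $R_0\le d^{O(1)}$, it follows that
$$\mathbb E[\phi(\xi)^2;\,\|\xi\|\le R_0]\ge d^{-O(1)}|\phi|^2 .$$
The matrix of this quadratic form has $d^{O(1)}$ entries, each the mean of a variable bounded by $d^{O(1)}$. Chebyshev's inequality transfers the bound to the average over $i$, with probability at least $1-1/q$. ∎

### A.3. Proof of Lemma 4.1

Let $g(z)=z/\sinh(\pi z/2)$. We use the classical formula $\tanh x=\int_0^\infty\sin(zx)\,g(z)\,dz/z$. Gaussian integration by parts gives, for odd $s$,
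$$h_s(\rho)=\frac{\rho^s}{\sqrt{s!}}\int_0^\infty z^{s-1}e^{-\rho^2z^2/2}g(z)\,dz=\frac1{\sqrt{s!}}\int_0^\infty v^{s-1}e^{-v^2/2}g(v/\rho)\,dv. \tag{A.1}$$
Let $\mathbb E$ denote expectation under the probability density proportional to the last integrand. The function $g$ is log-concave, so the logarithm of this density has second derivative at most $-1$. The Brascamp–Lieb inequality [23] therefore gives $\mathrm{Var}(v)\le1$.

Put $\chi(z)=-zg'(z)/g(z)=\frac{\pi z}2\coth\frac{\pi z}2-1$. This function is positive and Lipschitz. Both $\chi(z)$ and $z\chi'(z)$ equal $\frac{\pi z}{2}+O(1)$. Differentiating the two forms of (A.1) gives
$$\lambda_s=s-\mathbb Ev^2=\mathbb E\chi(v/\rho),\qquad \rho\lambda_s'=\mathrm{Var}\,\chi(v/\rho)-\mathbb E\big[(v/\rho)\chi'(v/\rho)\big], \tag{A.2}$$
and (A.1) also gives
$$\frac{h_{s+2}}{h_s}=\frac{s-\lambda_s}{\sqrt{(s+1)(s+2)}}. \tag{A.3}$$
In particular,
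$$0<\lambda_s<s,\qquad \lambda_s=\frac\pi{2\rho}\mathbb Ev+O(1),\qquad s-\lambda_s-1\le(\mathbb Ev)^2\le s. \tag{A.4}$$

(1) By (A.4), either $\lambda_s\ge s/2$ or $\mathbb Ev\ge\sqrt{s/2-1}$. In both cases $\lambda_s\ge c\sqrt s$ for $\rho\le R$ and large $s$. Then (A.3) gives $h_{s+2}/h_s\le1-c/\sqrt s$, so $h_s\le h_qe^{-cy_s}$.

Since $\sum_se^{-2cy_s}\le C\sqrt q$, we get $\psi_q\ge cq^{-1/4}$. Also $\sum_ss^2\psi_s^2\le\sum_ss^2e^{-2cy_s}\le Cq^{5/2}$. The lower bound on $\nu$ follows from the first form of (A.1), and $\nu\le1$ because $|\sigma|\le1$.

(2) For $R^{-1}\le\rho\le R$, (A.4) gives $\lambda_s\le C\sqrt s$, and hence $\mathbb Ev=\sqrt s+O(1)$. By (A.2),
$$\lambda_s=\frac{\pi\sqrt s}{2\rho}+O(1),\qquad \rho\lambda_s'=-\frac{\pi\sqrt s}{2\rho}+O(1). \tag{A.5}$$
Now (A.3) gives $h_{s+2}/h_s\ge1-C/\sqrt s$. Iterating from a fixed large index yields $h_q\ge e^{-O(\sqrt q)}$. Iterating from $q$ yields $h_s\ge h_qe^{-Cy_s}$. Together with part 1, this shows that
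$$c\,q^{-1/2}e^{-Cy_s}\le\psi_s^2\le C\,q^{-1/2}e^{-cy_s}. \tag{A.6}$$
Hence $\sum_s(1+y_s)^4\psi_s^2\le C$. By (A.5),
$$\lambda_s-\Lambda=\frac{\pi y_s}{2\rho}+O(1).$$
Next, $\rho\psi_s'=(\lambda_s-\Lambda)\psi_s$, and
$$\rho\Lambda'=2\sum_s(\lambda_s-\Lambda)^2\psi_s^2+\sum_s\rho\lambda_s'\psi_s^2=-\frac{\pi\sqrt q}{2\rho}+O(1).$$
So $|\lambda_s'-\Lambda'|\le C(1+y_s)$, and the bounds on $\psi_s'$ and $\psi_s''$ follow.

For a large constant $C_1$, every $s$ with $C_1\le y_s\le C_1+1$ satisfies $\lambda_s-\Lambda\ge1$. There are at least $c\sqrt q$ such odd $s$. By (A.6), their total weight $\sum\psi_s^2$ is at least $c$. Hence $\sum_s(\psi_s')^2\ge c$.

(3) Put $\kappa=(q!)^{-1/2}\int_0^\infty z^{q-1}g(z)\,dz$. By (A.1),
$$|h_q-\kappa\rho^q|+\rho\,|h_q'-q\kappa\rho^{q-1}|\le C_q\rho^{q+2}.$$
The decay estimate of part 1, started at $q+2$, gives $\sum_{s\ge q+2}s^2h_s^2\le C_qh_{q+2}^2\le C_q\rho^{2q+4}$. Finally, $\rho\nabla$ applied to $h_s(\rho)H_s(u)$ has norm at most $Csh_s$, and different degrees are orthogonal. This proves the claim. ∎
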